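# Multi-User MIMO at the Limit of Energy Efficiency: How Many Bits per Joule Can Any Protocol Deliver?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station serves single-antenna users over a reciprocal block-fading channel that no node knows in advance. Every active antenna, active user, and radiated signal consumes energy. How many bits per Joule can be delivered, and with how many antennas? Earlier answers fix the transmission scheme or provide the channel for free. This paper optimizes over all protocols, including adaptive training, feedback, and nonlinear precoding. One closed-form expression gives the optimum to within absolute constants for every path loss, coherence time, and circuit power in the model. For large path loss and a bounded number of users, the optimum is found with its exact leading constant. It follows a *cube-root* law, whereas perfect channel knowledge predicts a square-root law. Zero-forcing massive MIMO attains it, with a third of each block spent on pilots and an SINR of 12 dB. Every asymptotically optimal protocol with a fixed array needs the same number of antennas. For long coherence blocks the leading constant is also found, and the optimal number of antennas per user tends to one.

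## I. Introduction

A large antenna array saves radiated energy, but each antenna consumes circuit energy, and the array gain is available only after energy has been spent on learning the channel. The energy efficiency (EE) of multi-user multiple-input multiple-output (MIMO) systems depends on the balance of these three costs.

Björnson, Sanguinetti, Hoydis, and Debbah [1] asked which number $M$ of base station (BS) antennas, number $K$ of user equipments (UEs), and transmit power maximize the EE. They obtained closed-form answers for zero-forcing (ZF) precoding with perfect channel state information (CSI). Later work covers the uplink, estimated channels, and multiple cells [2]–[5], always for specified linear schemes. Limits based on capacity are derived in [6], [7] under perfect CSI. In particular, [7] finds for a single UE that the EE scales with the square root of the channel gain, at an optimal SNR of 5.93 dB. The converses in [8], [9] charge only for radiated energy. Those in [10], [11] treat unknown channels without reciprocity or circuit power. These results leave open whether pilots and linear precoding are close to the best possible design.

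In this work, we solve the design problem of [1] over all protocols and without free CSI. Let $T$ be the coherence length, let $A$ be the energy needed to radiate one unit of received SNR, and let $a,b,c$ be the per-antenna, per-UE, and fixed circuit powers, with $b\ge a$. We prove that the maximal EE is within absolute constant factors of

$$
\Phi=\frac{T}{\Gamma}\ln\Big(1+\frac{\Gamma^3}{A^2aT}\Big),\qquad \Gamma=(A^2aT)^{1/3}+bT+c. \tag{1}
$$

We then determine the leading constant in two limits. As $A\to\infty$ with a bounded number of UEs, the minimum energy per bit is asymptotic to $3.50\,(aA^2/T^2)^{1/3}$ when $3$ divides $T$. As $T\to\infty$, it is asymptotic to $(a+b)/\log_2T$. Achievability uses the standard ZF scheme and the power scaling idea of [12]. The contribution is the converse, which limits the array gain that any two-way exchange of signals can buy with a given energy.

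## II. Problem Formulation

Time is divided into blocks of $T\ge2$ channel uses. In a block with $M$ active antennas and $K$ active UEs, the channel $\mathbf H\in\mathbb C^{K\times M}$ has independent $\mathcal{CN}(0,1)$ entries. It is drawn independently for each block and is initially unknown to all nodes. Each channel use belongs to the downlink or to the uplink:

$$
\mathbf y_t=\mathbf H\mathbf x_t+\mathbf z_t\qquad\text{or}\qquad \mathbf r_t=\mathbf H^H\mathbf s_t+\mathbf n_t .
$$

UE $k$ observes entry $k$ of $\mathbf y_t$ and sends entry $k$ of $\mathbf s_t$. The noise entries are independent $\mathcal{CN}(0,1)$, and the uplink signals have been conjugated for convenience. Signals are normalized by the noise variance $\sigma^2$ and the channel variance $\lambda$. All UEs have the same $\lambda$, except in Corollary 1.

### A. General Energy Efficiency Metric

**Definition 1.** A *protocol* fixes in advance the active antennas and UEs of each block and the direction of each channel use. Blocks may be idle. The BS holds an independent, uniformly distributed message for each UE. Every transmitted signal is an arbitrary function of the sender's past observations, its messages, and private or shared randomness. Each UE finally decodes its own message.

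Let $P=\frac1T\mathbb E\{\sum_t\|\mathbf x_t\|^2+\sum_t\|\mathbf s_t\|^2\}$ be the normalized power radiated in a block. An idle block consumes nothing. An active block consumes, in Joule per channel use,

$$
P^{\rm total}=AP+aM+bK+c, \tag{2}
$$

where $A=\sigma^2/(\eta\lambda)$ and $\eta$ is the amplifier efficiency. The coefficients $a,b,c$ are $C_{0,1},C_{1,0},C_{0,0}$ in [1]. We assume $b\ge a>0$ and $c\ge0$; the hardware example in [1] has $b=4.8a$. Signal processing is free in (2), so our upper bounds remain valid when it is charged.

**Definition 2.** $\mathrm{EE}^\star$ is the supremum of the limiting ratio between total message size and expected total energy, over sequences of protocols whose message size tends to infinity and whose error probability tends to zero. For $N\ge T$, $\mathrm{EE}^\star_N$ is the same supremum with at most $N$ active UEs per block.

Information is measured in nats unless bits are stated.

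### B. Example: Pilots and Zero-Forcing

**Lemma 1** (see [13, Ch. 3]). Let $K<\min(M,T)$. With orthogonal uplink pilots of energy $E$ per UE, followed by ZF precoding with power $Q$, the sum rate

$$
K\Big(1-\frac KT\Big)\ln\Big(1+\frac{M-K}{K}\,\frac{EQ}{1+E+Q}\Big) \tag{3}
$$

is achievable with $P=(KE+(T-K)Q)/T$.

*Proof.* The MMSE channel estimate has entries of variance $E/(1+E)$. Precode Gaussian symbols with its pseudo-inverse, scaled to average power $Q$. By the inverse Wishart mean, each UE has the deterministic power gain $\frac{M-K}{K}\frac{EQ}{1+E}$. Estimation errors and noise form an uncorrelated disturbance of variance $1+Q/(1+E)$. The worst-case noise bound gives (3). ∎

Let $\mathrm{EE}_{\rm ZF}$ be the supremum of the ratio of (3) to (2). Then $\mathrm{EE}_{\rm ZF}\le\mathrm{EE}_N^\star\le\mathrm{EE}^\star$.

## III. Optimal EE over All Protocols

The dimensionless parameter

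$$
\theta=aT/A
$$

compares the energy of running one antenna for a block with the energy of a pilot at unit SNR. Below, $C$ denotes an absolute constant that may change from line to line. In proofs we choose the energy unit so that $A=1$, unless $A$ is displayed.

### A. Preliminaries

Let $\mathcal G_t$ consist of all randomness available to the UEs and all downlink outputs before channel use $t$. Let $\mathcal F_t$ additionally contain the messages, the randomness of the BS, and all earlier uplink outputs. We only use that $\mathbf s_t$ is a function of $\mathcal G_t$ and $\mathbf x_t$ is a function of $\mathcal F_t$. Our upper bounds therefore hold even if the UEs cooperate and the BS has free noiseless feedback.

The information of a block, per channel use, is

$$
\mathcal I=\frac1T\sum_{t\ \text{downlink}}\big[h(\mathbf y_t|\mathcal G_t)-h(\mathbf y_t|\mathcal F_t)\big].
$$

By the chain rule, the mutual information between the messages and all UE data is at most the sum of $T\mathcal I$ over the blocks. By Fano's inequality, *any upper bound on $\mathcal I/P^{\rm total}$ that holds in every active block is an upper bound on the EE.*

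The first converse holds for all $M$ and $K$. Put $L=\max(M,K)$ and $d=\min(K,T)$.

**Lemma 2.** For every block of every protocol and every $\mu>0$,

$$
\mathcal I\le172\,\mu P+6\,d\ln\big(1+LT/\mu^2\big). \tag{4}
$$

*Proof.* See Appendix B. ∎

The second converse is sharp when $A$ is large. Define

$$
\overline{\mathrm{EE}}(M,K)=\max_{\substack{1\le k\le\min(K,T-1)\\ \gamma>0}}\ \frac{k(1-k/T)\ln(1+\gamma)}{2A\frac kT\sqrt{\gamma(T-k)/M}+aM+bk+c}. \tag{5}
$$

This is the EE of $k$ idealized interference-free streams with SNR $\gamma$. Their array gain is $M$ times the pilot energy, and the radiated energy is split equally between pilots and data.

**Lemma 3.** Let $\theta\le1/2$ and $N\ge\max(K,T)$. Every block of every protocol satisfies

$$
\Big(\frac{\mathcal I}{P^{\rm total}}\Big)^{1/3}\le\overline{\mathrm{EE}}(M,K)^{1/3}+C\Big(\frac{N\ln(1/\theta)}{A}\Big)^{1/3}. \tag{6}
$$

If the block has no uplink channel use, the first term can be omitted. The assumption $b\ge a$ is not needed.

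*Proof.* See Appendix C. ∎

### B. Optimal EE for Arbitrary Parameters

**Theorem 1.** For all $T\ge2$, $A>0$, $b\ge a>0$, and $c\ge0$, the function $\Phi$ in (1) satisfies

$$
\Phi/95\le\mathrm{EE}_{\rm ZF}\le\mathrm{EE}^\star\le500\,\Phi .
$$

*Proof.* Put $\Omega=\Gamma^3/\theta$, so that $\Phi=(T/\Gamma)\ln(1+\Omega)$. Since $\Gamma\ge\theta^{1/3}$ and $\Gamma\ge bT\ge\theta$, we have $\Omega\ge\max(1,\Gamma^2)$.

For the lower bound, use Lemma 1 with

$$
K=\lfloor T/2\rfloor,\qquad M=K+\lceil K\Gamma/\theta\rceil,\qquad E=Q=\Gamma. \tag{7}
$$

Then $P=\Gamma$, $aM\le\theta+\Gamma/2$, and $bK+c\le\Gamma$, so $P^{\rm total}\le3.5\,\Gamma$. The pre-log is at least $2T/9$. The SINR is at least $\Omega/(1+2\Gamma)\ge\sqrt\Omega/3$, and $\ln(1+\sqrt\Omega/3)\ge\frac16\ln(1+\Omega)$. The EE is thus at least $\Phi/95$.

For the upper bound, the circuit power $P_c=aM+bK+c$ of any block satisfies $P_c\ge aL$ and $P_c\ge(d/T)(bT+c)$.

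Suppose first that $bT+c\le\theta^{1/3}$. Take $\mu=T\theta^{-1/3}\le2\Phi/\ln2$. Then $d\ln(1+LT/\mu^2)\le LT^2/\mu^2=\mu aL$, and (4) gives $\mathcal I\le172\mu P^{\rm total}\le500\,\Phi P^{\rm total}$.

Otherwise, $\Gamma\le2(bT+c)$ and $\Omega\ge8$. Take $\mu=\Phi\ge T/\Gamma$. Write $LT/\mu^2=uv$ with $u=\mu aL/d$ and $v=dT/(a\mu^3)\le\Omega$. Since $\ln(1+uv)\le u+\ln(1+v)$,

$$
d\ln(1+LT/\mu^2)\le\mu aL+\mu\Gamma d/T\le3\mu P_c .
$$

Now (4) gives $\mathcal I\le172\,\Phi P^{\rm total}$. ∎

The constants are not optimized. Their significance is that they do not depend on any parameter, and that the theorem places no limit on the number of antennas or UEs. Interaction, nonlinear precoding, and sleep modes can together improve on (7) by at most a constant factor.

The result extends to a coverage area with a uniform service guarantee, as considered in [1].

**Corollary 1.** Suppose that at least $T$ UEs have individual channel variances $\lambda_k$ and must receive messages of equal size. Let $A_{\max}$ and $A_{\rm med}$ be the maximum and a median of the values $\sigma^2/(\eta\lambda_k)$. The maximal EE lies between $\Phi/95$ and $1000\,(A_{\max}/A_{\rm med})\Phi$, with $\Phi$ evaluated at $A=A_{\max}$.

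*Proof.* A UE can emulate a weaker channel at no extra energy, by attenuating what it sends and by attenuating and adding noise to what it receives. The lower bound follows by letting all UEs emulate the weakest one and serving them in turn with (7).

For the upper bound, keep only the UEs with $\sigma^2/(\eta\lambda_k)\ge A_{\rm med}$, who receive at least half of the information. Give them the median channel variance and let them emulate their original channels. The BS can simulate all other UEs internally, including their channels and their contributions to $\mathbf r_t$. This does not increase the energy, so the EE is at most $2\,\mathrm{EE}^\star(A_{\rm med})$. By (2), this is at most $2(A_{\max}/A_{\rm med})\mathrm{EE}^\star(A_{\max})$. ∎

For a uniformly filled circular cell with path loss exponent $\kappa$, we have $A_{\max}/A_{\rm med}\le2^{\kappa/2}$, whatever the radius.

### C. Optimal System Parameters for Large Path Loss

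For given $k$ and $\gamma$, the denominator in (5) is minimized over real $M$ at

$$
M^\circ=\Big(\frac{A^2k^2(T-k)\gamma}{a^2T^2}\Big)^{1/3}, \tag{8}
$$

where its first term equals $2aM^\circ$. The supremum of (5) over $M$ and $K$ is therefore

$$
\overline{\mathrm{EE}}=\max_{1\le k<T,\ \gamma>0}\ \frac{k(1-k/T)\ln(1+\gamma)}{3\big(A^2ak^2(T-k)\gamma/T^2\big)^{1/3}+bk+c}. \tag{9}
$$

**Theorem 2.** If $g=\Gamma/A\le1/2$, then for every $N\ge T$,

$$
(1-Cg)\,\overline{\mathrm{EE}}\le\mathrm{EE}_{\rm ZF}\le\mathrm{EE}_N^\star\le\Big[1+C\Big(\frac NT\,g\ln\frac1g\Big)^{1/3}\Big]^3\,\overline{\mathrm{EE}} .
$$

*Proof.* The choice $k=\lfloor T/2\rfloor$, $\gamma=\Omega$ in (9) gives $\overline{\mathrm{EE}}\ge\Phi/12$. Moreover,

$$
\ln(1/\theta)=\ln\Omega+3\ln(1/g)\le C\ln(1+\Omega)\ln(1/g).
$$

Hence $N\ln(1/\theta)/\overline{\mathrm{EE}}\le C(N/T)g\ln(1/g)$, and the upper bound follows from Lemma 3.

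For the lower bound, we may assume that $g$ is small. Let $(k,\gamma)$ attain (9) and put $n=T-k$. We have $k\le n$, since otherwise exchanging $k$ and $n$ would increase the ratio. We have $\gamma\ge1$, since the ratio increases on $(0,1]$.

Put $E=\sqrt{\gamma n/M^\circ}$, so that $aM^\circ=kE/T$. Stationarity in $\gamma$ reads $n\gamma/(1+\gamma)=E\cdot\overline{\mathrm{EE}}$. Thus $E\le12T/\Phi\le18g$, and $k/M^\circ\le n/M^\circ\le E^2$.

Use Lemma 1 with $K=k$, $M=\lceil M^\circ\rceil$, and $Q=kE/n\le E$. The consumption is at most $1+E^2$ times the denominator in (9). The SINR is at least $\gamma(1-E^2)/(1+2E)$. The claim follows from $\ln(1+x\gamma)\ge x\ln(1+\gamma)$ for $0\le x\le1$. ∎

Let $k^\star$ maximize $k(T-k)^2$ over $1\le k<T$. It is one of the integers nearest to $T/3$. It is unique, because a tie between $k$ and $k+1$ would require $k(2n-1)=(n-1)^2$ with $n=T-k$, while $2n-1$ and $n-1$ are coprime. With $W$ the principal Lambert function, let

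$$
\gamma^\star=e^{3+W(-3e^{-3})}-1\approx15.8\quad(12.0\text{ dB}).
$$

Let $M^\star$ be the value of (8) at $(k^\star,\gamma^\star)$.

**Corollary 2 (cube-root law).** Fix $T,a,b,c,N$ and let $A\to\infty$. Then

$$
\mathrm{EE}_N^\star\sim\mathrm{EE}_{\rm ZF}\sim\frac{\ln(1+\gamma^\star)}{3(\gamma^\star)^{1/3}}\Big(\frac{k^\star(T-k^\star)^2}{T\,aA^2}\Big)^{1/3}. \tag{10}
$$

Suppose that a family of protocols attains (10), each using the same $M$ and $K\le N$ in all its active blocks. Then:

1. $K\ge k^\star$ for all large $A$;
2. $M/M^\star\to1$;
3. the term $AP$ accounts for a fraction of the energy that tends to $2/3$.

Without uplink transmissions over the reciprocal channel, the EE is $\mathcal O(A^{-1}\ln A)$, even with free noiseless feedback.

*Proof.* We have $g\to0$, and $bk+c$ is negligible in (9). The function $\ln(1+\gamma)/\gamma^{1/3}$ has a unique maximum, at the positive solution $\gamma^\star$ of $3\gamma/(1+\gamma)=\ln(1+\gamma)$. Theorem 2 gives (10).

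Write $M=mA^{2/3}$. Then $A^{2/3}\overline{\mathrm{EE}}(M,K)$ is at most the maximum over $k\le K$ and $\gamma$ of

$$
\frac{k(1-k/T)\ln(1+\gamma)}{2\frac kT\sqrt{\gamma(T-k)/m}+am}.
$$

This continuous function tends to zero as $(\gamma,m)$ leaves the compact subsets of $(0,\infty)^2$. Its unique maximizer is $(k^\star,\gamma^\star,M^\star A^{-2/3})$. Since $A^{-1}\ln A=o(A^{-2/3})$, Lemma 3 proves claims 1 and 2, as well as the statement about feedback.

For claim 3, let $f$ be a limit point of the fraction. Charge the same protocols the price $(1+x)A$ in place of $A$. Their EE must obey (10) at the new price, which gives $(1+x)^{2/3}\le1+fx$ for all $x>-1$. This forces $f=2/3$. ∎

When $3$ divides $T$, the minimum energy per bit and the optimal design are asymptotically

$$
3.50\Big(\frac{aA^2}{T^2}\Big)^{1/3},\qquad K=\frac T3,\qquad \frac MK=3.16\,\theta^{-2/3},\qquad AP=2aM .
$$

Pilots, data, and antenna circuits each take a third of the energy. The transmit power grows with the array, as [1] found for ZF. However, perfect CSI yields an EE of order $A^{-1/2}$ [7], while the true order is $A^{-2/3}$. No training strategy recovers the difference.

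These results locate the regime in which $M\gg K$ is needed. Suppose that $b/a$, $c/(aT)$, and $N/T$ are bounded. If $\theta\ge1$, the design (7) has $M=\mathcal O(K)$ and is optimal up to a constant factor. If $\theta\to0$, insert $\overline{\mathrm{EE}}(M,K)\le\sqrt{MT}/(2A)$ into (6). Any protocol within a constant factor of the optimum must then use at least on the order of $T\theta^{-2/3}$ antennas.

**Remark 1.** Suppose that every protocol is charged the full polynomial consumption of [1], in which the per-antenna cost $a(K)=\sum_iC_{i,1}K^i$ is nondecreasing. Apply Lemma 3 for each $K\le N$, and Lemma 1 with the design in the proof of Theorem 2. Then (10) holds with $k^\star(T-k^\star)^2/a$ replaced by $\max_k k(T-k)^2/a(k)$. The exponent and the 12 dB operating point are unchanged.

### D. Optimal System Parameters for Long Coherence Blocks

**Theorem 3.** Fix $A,a,b,c$ and let $T\to\infty$. Then

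$$
\mathrm{EE}^\star\sim\mathrm{EE}_{\rm ZF}\sim\frac{\ln T}{a+b}.
$$

Protocols that attain this limit with the same $M$ and $K$ in all active blocks have $M/K\to1$ and $K=T^{1+o(1)}$.

*Proof.* Use Lemma 1 with $K=\lceil T/\ln T\rceil$, $M=K+\lceil K/\ln T\rceil$, and $E=Q=T/\ln^2T$. The SINR is at least $T/(3\ln^3T)$ for large $T$, and $P^{\rm total}\sim(a+b)K$. This proves achievability.

In blocks with $L\ge T\ln T$, we have $T\ln(1+LT)=\mathcal O(L)$. Lemma 2 with $\mu=1$ then gives $\mathcal I/P^{\rm total}=\mathcal O(1)$.

Reveal the channel matrices of all other blocks by adding them to the shared randomness. This does not affect the preceding bound, since the blocks are independent. Put $m=\min(M,K)$. Bounding $h(\mathbf y_t|\mathcal G_t)$ by the cross-entropy with $\mathcal{CN}(\mathbf 0,\mathbf I+\mathbf H\mathbf H^H/\mu)$ gives

$$
\mathcal I\le\mu P+\mathbb E\ln\det(\mathbf I+\mathbf H\mathbf H^H/\mu)\le\mu P+m\ln(1+L/\mu), \tag{11}
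$$

by Jensen's inequality. With $\mu=1$, these blocks satisfy

$$
\frac{\mathcal I}{P^{\rm total}}\le\max\Big\{1,\ \frac{m\ln(1+L)}{aM+bK}\Big\}.
$$

The upper bound follows from $L<T\ln T$ and $aM+bK\ge(a+b)m$. Asymptotic equality requires $M/K\to1$ and $\ln L\sim\ln T$. ∎

Both limits call for many antennas, but for different reasons. Large path loss requires array gain, so $M/K\to\infty$. Long blocks reward multiplexing, so $M/K\to1$.

## IV. Numerical Illustrations

Table I evaluates the ZF rate (3) at the limiting design of Corollary 2. We take $b=a$, $c=0$, and $T$ divisible by 3, and ignore the rounding of $M$. The last row is the resulting EE divided by the right-hand side of (10).

**Table I. Approach to the cube-root law**

| $\theta$ | $10^{-1}$ | $10^{-2}$ | $10^{-4}$ | $10^{-6}$ |
|---|---|---|---|---|
| $M/K$ | 15 | 68 | 1470 | 31600 |
| Fraction of (10) | 0.60 | 0.76 | 0.93 | 0.98 |

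The example in [1] has $T=5760$ and, with its cell-averaged path loss, $A\approx4.15\cdot10^{-8}$ Joule. Its circuit coefficients are $(a,b,c)\approx(2.68,12.8,10.7)A$. Thus $\theta\approx1.5\cdot10^4$, and that cell is far from the regime of Corollary 2. The value $\theta=1$ is reached when the radius grows from 250 m to about 3.3 km.

For these parameters and the model (2), Lemma 1 with $K=500$, $M=900$, and $E=Q=1000$ gives 9.6 Mbit/Joule. Inequality (11) with $\mu=0.6$ shows that no protocol with at most $T$ active UEs exceeds 20.9 Mbit/Joule. The actual gap can therefore be much smaller than the constants in Theorem 1 suggest.

## V. Conclusions

This work determined the maximal EE of the reciprocal multi-user MIMO downlink over all protocols, with both circuit power and channel learning accounted for. The formula (1) is accurate up to absolute constants for all parameters. The leading constant is exact for large path loss and for long coherence blocks. In both limits, orthogonal pilots and ZF cannot be improved to first order. When the circuit coefficients are comparable, an excess of antennas over users is necessary precisely when $aT\ll A$.

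The exact constant remains open between these limits, and also for large path loss when the number of active UEs is unrestricted. The analysis assumes a single cell, independent Rayleigh fading, and an activity schedule fixed in advance.

## Appendix A: The Channel Posterior

Fix a block, number its channel uses $1,\dots,T$, and let $T+1$ denote its end. Set the signals of the unused direction to zero, and define

$$
\mathbf S_t=\sum_{j<t}\mathbf s_j\mathbf s_j^H,\qquad\mathbf B_t=\sum_{j<t}\mathbf x_j\mathbf x_j^H .
$$

Each input is a function of the past, so the likelihood of $\mathbf H$ has the same form as for fixed inputs. Given $\mathcal F_t$, the channel is therefore complex Gaussian, with precision operator and mean

$$
\mathcal P_t(\mathbf X)=\mathbf X+\mathbf S_t\mathbf X+\mathbf X\mathbf B_t,\qquad
\hat{\mathbf H}_t=\mathcal P_t^{-1}\Big(\sum_{j<t}(\mathbf s_j\mathbf r_j^H+\mathbf y_j\mathbf x_j^H)\Big). \tag{12}
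$$

The inner product is $\langle\mathbf X,\mathbf Y\rangle=\operatorname{tr}(\mathbf X^H\mathbf Y)$. The downlink-only version of this posterior is used in [11].

Let $(\alpha_i,\mathbf e_i)$ and $(\beta_j,\mathbf f_j)$ be the eigenpairs of $\mathbf S_t$ and $\mathbf B_t$. Then $\mathcal P_t$ has eigenvectors $\mathbf e_i\mathbf f_j^H$ with eigenvalues $1+\alpha_i+\beta_j$. Given $\mathcal F_t$, the output $\mathbf y_t$ is Gaussian with mean $\hat{\mathbf H}_t\mathbf x_t$ and covariance

$$
\mathbf I+\sum_i\Big[\mathbf x_t^H\big((1+\alpha_i)\mathbf I+\mathbf B_t\big)^{-1}\mathbf x_t\Big]\mathbf e_i\mathbf e_i^H, \tag{13}
$$

which lies between $\mathbf I$ and $(1+\|\mathbf x_t\|^2)\mathbf I$.

We use two standard facts. A conditional differential entropy is at most the cross-entropy with any conditional density of mass at most one, as in the duality bounds of [14]. The unit sphere of $\mathbb C^n$ contains a $\delta$-net with at most $(1+2/\delta)^{2n}$ points [15, Cor. 4.2.13].

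## Appendix B: Proof of Lemma 2

The proof splits each output into a part in a subspace known to the UEs and an isotropic remainder. Fix $\rho\ge1$ and $0<\delta\le1/e$, and put $\mathcal E=TP$. Sums and products over $t$ run over the downlink channel uses.

*Step 1: Splitting the output.* Apply Gram–Schmidt, in time order, to the vectors $\mathbf s_j$ and $\mathbf y_j$ of the block. Let $\mathbf U_t$ hold the $d_t\le d$ basis vectors obtained before time $t$; it is a function of $\mathcal G_t$. Let $\mathbf U$ be the final basis, padded with zero columns to size $K\times d$. For a $d\times T$ matrix $\mathbf V$, let $\mathbf V_t$ denote the first $d_t$ entries of column $t$.

Put $\mathbf y_t'=\mathbf U_t^H\mathbf y_t$, and let $\mathbf y_t''$ be the component orthogonal to $\mathbf U_t$. The span of $\mathbf U_t$ contains the range of $\mathbf S_t$ and, by (12), the columns of $\hat{\mathbf H}_t$. By (13), the two components are independent given $\mathcal F_t$. Moreover, $h(\mathbf y_t'|\mathcal F_t)\ge\mathbb E\{d_t\}\ln(\pi e)$, and $\mathbf y_t''$ is conditionally $\mathcal{CN}(\mathbf0,(1+\ell_t)\mathbf I)$ with $0\le\ell_t\le\|\mathbf x_t\|^2$.

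We test the outputs of the block against the density $q'\prod_tq''(\mathbf y_t'')$, where

$$
q'=\sum_{\mathbf V}p(\mathbf V)\prod_t\mathcal{CN}(\mathbf y_t';\mathbf V_t,\rho^2\mathbf I),
$$

$$
q''=\sum_{j\ge0}(1-\delta^{1/\rho})\,\delta^{j/\rho}\,\mathcal{CN}\big(\mathbf0,(1+j/\sqrt K)\mathbf I\big).
$$

The weights $p$ are specified in Step 3. The total mass is at most one, because $\mathbf U_t$ depends only on the past. Hence $T\mathcal I\le I'+I''$, where

$$
I'=\mathbb E\Big\{-\ln q'-\sum_td_t\ln(\pi e)\Big\},\qquad I''=\sum_t\big[\mathbb E\{-\ln q''(\mathbf y_t'')\}-h(\mathbf y_t''|\mathcal F_t)\big].
$$

*Step 2: The remainder.* Keep only the term $j=\lfloor\sqrt K\ell_t\rfloor$ of $q''$. The variance of $\mathbf y_t''$ exceeds that of this term by a factor $1+u$, where $0\le u\le\min(\ell_t,K^{-1/2})$. The divergence between the two is thus at most

$$
Ku^2/2\le\min(1,\sqrt K\ell_t)\le\sqrt K\ell_t/\rho+\ln\rho .
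$$

Since $1-\delta^{1/\rho}\ge(1-\delta)/\rho$, the negative log-weight of this term is at most $\ln\rho+2\delta+\sqrt K\ell_t\ln(1/\delta)/\rho$. Therefore

$$
I''\le2T(\ln\rho+\delta)+2\ln(1/\delta)\sqrt K\,\mathcal E/\rho . \tag{14}
$$

*Step 3: Covering the signal.* We use a greedy approximation in the style of Maurey, Jones, and Barron [16]. An *atom* is a matrix $\rho\sqrt T\,\mathbf u\mathbf v^H$, with $\mathbf u$ and $\mathbf v$ in fixed $1/4$-nets of the unit spheres of $\mathbb C^d$ and $\mathbb C^T$. There are at most $9^{4T}\le e^{9T}$ atoms. The index $\mathbf V$ runs over finite lists of atoms and also denotes their sum. A list of length $r\ge0$ has weight $p=(1-\delta)\delta^re^{-9Tr}$.

Start from any $d\times T$ matrix $\mathbf Z$. While the residual has a singular value of at least $\rho\sqrt T$, subtract the atom formed from the net points nearest to its singular vectors. With the exact singular vectors, the nuclear norm $\|\cdot\|_*$ would fall by $\rho\sqrt T$, and the net error is at most half of this. The process therefore stops after $r\le2\|\mathbf Z\|_*/(\rho\sqrt T)$ steps. The final residual has spectral norm below $\rho\sqrt T$ and nuclear norm at most $\|\mathbf Z\|_*$. The resulting list satisfies

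$$
\|\mathbf Z-\mathbf V\|_F^2/\rho^2-\ln p(\mathbf V)\le2\delta+20\ln(1/\delta)\sqrt T\,\|\mathbf Z\|_*/\rho . \tag{15}
$$

Apply this to $\mathbf Z=\mathbf U^H\hat{\mathbf H}_{T+1}[\mathbf x_1\,\cdots\,\mathbf x_T]$. With the eigenvalues taken at the end of the block,

$$
\mathbb E\|\hat{\mathbf H}_{T+1}\|_F^2=\mathbb E\sum_{i,j}\frac{\alpha_i+\beta_j}{1+\alpha_i+\beta_j}\le\mathbb E\{M\operatorname{tr}\mathbf S_{T+1}+K\operatorname{tr}\mathbf B_{T+1}\}\le L\mathcal E .
$$

The inequality $\|\mathbf X\mathbf Y\|_*\le\|\mathbf X\|_F\|\mathbf Y\|_F$ and Cauchy–Schwarz now give

$$
\mathbb E\|\mathbf Z\|_*\le\sqrt L\,\mathcal E. \tag{16}
$$

*Step 4: The known subspace.* Write $\mathbf y_t'=\mathbf g_t+\mathbf z_t'$, with $\mathbf g_t=\mathbf U_t^H\mathbf H\mathbf x_t$ and $\mathbf z_t'=\mathbf U_t^H\mathbf z_t$. We have $\mathbf g_t-\mathbf Z_t=\mathbf U_t^H(\mathbf H-\hat{\mathbf H}_{T+1})\mathbf x_t$. Conditioning on $\mathcal F_{T+1}$ shows that its mean square is at most $d\,\mathbb E\|\mathbf x_t\|^2$. Thus $\Delta=\sum_t\|\mathbf g_t-\mathbf V_t\|^2$ satisfies

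$$
\mathbb E\Delta\le2d\mathcal E+2\,\mathbb E\|\mathbf Z-\mathbf V\|_F^2 . \tag{17}
$$

The chosen list depends on the noise. We control this dependence as in the analysis of two-part codes [17]. Put $Y=2\operatorname{Re}\sum_t\mathbf z_t'^H(\mathbf g_t-\mathbf V_t)$. For each *fixed* list, $\mathbb Ee^{Y-\Delta}=1$, because $\mathbf z_t$ is independent of $(\mathcal F_t,\mathbf H)$. Summing with the weights shows that $\mathbb E\{p(\mathbf V)e^{Y-\Delta}\}\le1$ for the chosen list. By Jensen's inequality, $\mathbb EY\le\mathbb E\{\Delta-\ln p(\mathbf V)\}$.

Keep only the chosen term of $q'$, and use $\mathbb E\|\mathbf z_t'\|^2=\mathbb Ed_t$. Then

$$
I'\le2dT\ln\rho+2\,\mathbb E\{\Delta/\rho^2-\ln p(\mathbf V)\}.
$$

Combining this with (14)–(17) and $d\le\sqrt{LT}$ gives

$$
\mathcal I\le4d\ln\rho+6\delta+86\ln(1/\delta)\sqrt{LT}\,P/\rho .
$$

Finally, let $\xi=\sqrt{LT}/\mu$, $\rho=\max(1,\xi)$, and $\delta=\min(1,\xi^2)/e$. Then $\ln(1/\delta)\,\xi/\rho\le2$ and $4d\ln\rho+6\delta\le6d\ln(1+\xi^2)$. This proves (4). ∎

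## Appendix C: Proof of Lemma 3

Put

$$
\Lambda=N\ln(1/\theta),\qquad\mu=\max\{\overline{\mathrm{EE}}(M,K),\Lambda\},\qquad\epsilon=(\Lambda/\mu)^{1/3}\le1 .
$$

If the block has no uplink channel use, take $\mu=\Lambda$ instead. Note that $K,T\le N\le2\Lambda\le2\epsilon\mu$. It suffices to prove $\mathcal I\le(1+C\epsilon)\mu P^{\rm total}$, since taking cube roots then gives (6).

If $M>N/\theta^2$, then $\ln(1+M/N)\le\sqrt{M/N}\le\theta M/N\le aM$. Lemma 2 with parameter $N$ gives $\mathcal I\le172NP^{\rm total}$, which suffices. Assume from now on that $M\le N/\theta^2$.

*Step 1: The array gain of an arbitrary protocol.* Fix $t$ and drop it from the notation. We claim that, with $\nu=300\epsilon\mu$ and for every integer $j\ge1$,

$$
\Pr\big\{\hat{\mathbf H}\hat{\mathbf H}^H\preceq(1+\epsilon)^2(M\mathbf S+j\nu\mathbf I)\big\}\ge1-e^{-4j\Lambda}. \tag{18}
$$

For a fixed matrix $\boldsymbol\Theta$, evaluate $\mathbb Ee^{2\operatorname{Re}\langle\boldsymbol\Theta,\mathbf H\rangle}$ once under the prior and once by conditioning on $\mathcal F_t$. Comparing the results gives

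$$
\mathbb E\exp\big(2\operatorname{Re}\langle\boldsymbol\Theta,\hat{\mathbf H}\rangle-\langle\boldsymbol\Theta,\boldsymbol\Theta-\mathcal P^{-1}\boldsymbol\Theta\rangle\big)=1. \tag{19}
$$

Take $\boldsymbol\Theta=\mathbf u\mathbf v^H$ with $\|\mathbf u\|=1$. The quadratic term is $\mathbf v^H\mathbf C\mathbf v$, where

$$
\mathbf C=\sum_{i,l}|\mathbf e_i^H\mathbf u|^2\frac{\alpha_i+\beta_l}{1+\alpha_i+\beta_l}\,\mathbf f_l\mathbf f_l^H,\qquad\mathbf0\preceq\mathbf C\preceq\mathbf I .
$$

Let $\mathbf D=(M\mathbf S(\mathbf I+\mathbf S)^{-1})^{1/2}$. At most $T$ of the $\beta_l$ are nonzero, so $\operatorname{tr}\mathbf C\le\|\mathbf D\mathbf u\|^2+T$.

Following the method of mixtures [18], average (19) over $\mathbf v\sim\mathcal{CN}(\mathbf0,\epsilon\mathbf I)$. The Gaussian integral equals

$$
\frac{\exp\big(\mathbf u^H\hat{\mathbf H}(\mathbf C+\mathbf I/\epsilon)^{-1}\hat{\mathbf H}^H\mathbf u\big)}{\det(\mathbf I+\epsilon\mathbf C)} .
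$$

With $\mathbf G=\hat{\mathbf H}^H/\sqrt{1+\epsilon}$, it follows that

$$
\mathbb E\exp\big(\epsilon\,[\,\|\mathbf G\mathbf u\|^2-\|\mathbf D\mathbf u\|^2-T\,]\big)\le1 .
$$

Put $R^2=12j\Lambda/\epsilon$. By Markov's inequality, $\|\mathbf G\mathbf u\|\le\|\mathbf D\mathbf u\|+R$ fails with probability at most $e^{-10j\Lambda}$.

Take a net of the unit sphere of $\mathbb C^K$ with radius $\delta=\min(1/2,\sqrt{N/M})$. It has at most $(9/\theta^2)^N\le e^{6\Lambda}$ points. With probability at least $1-e^{-4j\Lambda}$, the inequality holds at all of them. On this event, $\|\mathbf D\|\le\sqrt M$ implies $\|\mathbf G\|\le(\sqrt M+R)/(1-\delta)$. Since $\delta\sqrt M\le R$, every unit vector then satisfies

$$
\|\mathbf G\mathbf u\|\le\|\mathbf D\mathbf u\|+R+\delta\sqrt M+\delta\|\mathbf G\|\le\|\mathbf D\mathbf u\|+5R .
$$

Squaring gives $\|\mathbf G\mathbf u\|^2\le(1+\epsilon)(\|\mathbf D\mathbf u\|^2+25R^2/\epsilon)$. As $\mathbf D^2\preceq M\mathbf S$ and $25R^2/\epsilon=j\nu$, this proves (18).

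*Step 2: One downlink channel use.* Let $J\ge0$ be the smallest integer for which the event in (18) holds with $j=J+1$. Then $J$ is a function of $\mathcal F_t$, and $\mathbb EJ\le2\theta^{4N}$. The geometric law maximizes entropy for a given mean, so $H(J)\le2\sqrt{\mathbb EJ}$. Since $\theta\le1/2$ and $N\ge2$,

$$
H(J)+K\,\mathbb E\ln(1+J)\le3\theta^{2N}+2N\theta^{4N}\le\theta . \tag{20}
$$

Let $\boldsymbol\Sigma$ have eigenvectors $\mathbf e_i$ and eigenvalues $\max(1,M\alpha_i/\mu)$. It is a function of $\mathcal G_t$, and

$$
\ln\det\boldsymbol\Sigma+\operatorname{tr}\boldsymbol\Sigma^{-1}-K=\sum_i\phi(\alpha_i),\qquad\phi(\alpha)=\max_{x\ge0}\,[\ln(1+M\alpha x)-\mu x].
$$

The definition of $J$ and (13) give

$$
\mathbb E\Big\{\frac{\mathbf y_t^H\boldsymbol\Sigma^{-1}\mathbf y_t}{1+J}\,\Big|\,\mathcal F_t\Big\}\le\operatorname{tr}\boldsymbol\Sigma^{-1}+\mu_1\|\mathbf x_t\|^2,\qquad\mu_1=(1+\epsilon)^2(\mu+\nu)+K .
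$$

Use $h(\mathbf y_t|\mathcal G_t)\le H(J)+h(\mathbf y_t|\mathcal G_t,J)$, and test the last entropy against $\mathcal{CN}(\mathbf0,(1+J)\boldsymbol\Sigma)$. With $h(\mathbf y_t|\mathcal F_t)\ge K\ln(\pi e)$ and (20), we obtain

$$
h(\mathbf y_t|\mathcal G_t)-h(\mathbf y_t|\mathcal F_t)\le\mathbb E\sum_i\phi(\alpha_i)+\mu_1\mathbb E\|\mathbf x_t\|^2+\theta . \tag{21}
$$

*Step 3: Summing over the block.* Let $k$ be the smaller of $K$ and the number of uplink channel uses. There are at most $n=T-k$ downlink channel uses. The ordered eigenvalues of $\mathbf S_t$ are nondecreasing in $t$, and at most $k$ of them are nonzero. The function $\phi$ is nondecreasing, with $\phi(0)=0$.

For $1\le k<T$, substitute $\gamma=M\alpha x$ and use $nx+\alpha\ge2\sqrt{n\gamma/M}$. For every realization,

$$
\sum_t\sum_i\phi(\alpha_i)-\mu\operatorname{tr}\mathbf S_{T+1}\le k\sup_{\gamma\ge0}\big[n\ln(1+\gamma)-2\mu\sqrt{n\gamma/M}\big]\le T\mu\,(aM+bK+c).
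$$

The last step is the inequality $\mu\ge\overline{\mathrm{EE}}(M,K)$. If $k=0$ or $k=T$, the left-hand side is nonpositive, so the conclusion holds for any $\mu>0$.

Summing (21) and using $\mu\le\mu_1$ yields

$$
\mathcal I\le\mu_1P+\mu\,(aM+bK+c)+\theta .
$$

Finally, $\theta=aT\le TP^{\rm total}$ and $\mu_1+T\le(1+C\epsilon)\mu$. This completes the proof. ∎
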